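\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bk{\Bbbk}
\def\bZ{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BrPic}{BrPic}
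\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\uEnd}{\underline{\End}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\co}{\mathrm{co}}

\title{Finite tensor categories which do not come from weak Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic zero, we construct finite tensor categories which are not representation categories of weak Hopf algebras and are not even Morita equivalent to such categories. Equivalently, no member of their Morita class has a semisimple module category. This settles, in characteristic zero, a question left open by Etingof and Ostrik (2004). The examples are cyclic graded extensions of comodule categories of exterior algebras in braided fusion categories, and the proof rests on a classification of the exact module categories over these comodule categories. We also determine which exact sequences of finite tensor categories come from Kolt's construction with weak Hopf algebras. In particular, all exact sequences of fusion categories do.
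\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{Hayashi}, it was shown that every fusion category is the representation category of a weak Hopf algebra. By \cite{Szlachanyi,Ostrik}, the input for this reconstruction is a semisimple module category. For a finite tensor category $\cD$, one has
\begin{equation}\label{question}
\cD\cong\Rep(A)\text{ for a weak Hopf algebra }A
\iff \cD\text{ has a semisimple module category.}
\end{equation}
A fusion category is such a module category over itself. For non-semisimple $\cD$, Etingof and Ostrik \cite[\S2]{EO} showed that weak \emph{quasi}-Hopf algebras always suffice, and left open whether weak Hopf algebras do. The purpose of this article is to answer this question in characteristic zero, in a form which is invariant under Morita equivalence (Theorems \ref{main} and \ref{examples}):
\begin{quote}
\emph{Over any algebraically closed field of characteristic zero, there are infinitely many Morita classes of finite tensor categories which contain no representation category of a weak Hopf algebra.}
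\end{quote}
In positive characteristic, categories with no semisimple module category can be read off from Gelaki's classification \cite{Gelaki}: one takes sheaves on an infinitesimal group scheme, twisted by a nontrivial $3$-cocycle. That mechanism is absent in characteristic zero, where, to our knowledge, no example had been given.

The question determines the reach of the recent work of Kolt \cite{Kolt}. There, a suitable inclusion $A\to B$ of weak Hopf algebras with cokernel $H$ is shown to produce a sequence
\begin{equation}\label{rep-exact}
\Rep(H)\longrightarrow\Rep(B)\longrightarrow\Rep(A)
\end{equation}
which is exact in the sense of \cite{BN}, and it is asked which exact sequences of fusion categories have this form. We show that all of them do. For finite tensor categories, the only obstruction is that the last term must satisfy \eqref{question} (Theorem \ref{sequences}), and by our main theorem this obstruction does occur.

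The difficulty in finding an example is that module categories tend to deform. Over the Taft algebra, for instance, the relation $x^n=0$ can be deformed to $x^n=\lambda$, which gives a one-parameter family of semisimple module categories \cite[\S4]{EO}. We replace the quantum line by an exterior algebra $\Lambda$ in a braided fusion category $\cF$. Its generating object has Frobenius--Perron dimension less than $2$, so it stays simple under every tensor functor to a fusion category. Its object of relations has a twist which forbids deformations. As a result, the category $\cC_0$ of $\Lambda$-comodules has only two types of indecomposable exact module categories, the semisimple ones and those induced from $\cF$. The self-duality of $\Lambda$ gives an invertible $\cC_0$-bimodule category which exchanges the two types. We build a graded extension of $\cC_0$ having such a bimodule category as a component. Every exact module category over the extension must then contain both types.

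Several ingredients have precedents. Studying a comodule algebra through its coinvariants and its Loewy filtration is the method of \cite{EO,AM,Mombelli}. Non-semisimple categories were built from Hopf algebras in braided fusion categories in \cite{LW}, and the quadratic algebras which we use are related to those of \cite{EOgraphs}. The duality behind our bimodule category is a case of partial dualization \cite{BLS}. Extensions of a non-semisimple category with a semisimple component were studied by Davydov and Runkel \cite{DR}, following Tambara and Yamagami \cite{TY}. Ostrik and Utiralova \cite{OU} have recently exhibited a non-semisimple Witt class. We do not use their work, and we have not determined whether the categories considered there satisfy \eqref{question}.

Some questions remain. Our examples have irrational Frobenius--Perron dimension, so we do not decide whether every finite-dimensional quasi-Hopf algebra in characteristic zero has the representation category of a weak Hopf algebra. We do not know a braided example. Finally, the order of our grading group comes from an obstruction argument and is not computed.

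Section \ref{sec:prelim} collects the results which we quote. In Section \ref{sec:exterior}, we define admissible objects and their exterior algebras, and prove the self-duality of $\cC_0$. Section \ref{sec:modules} classifies the exact $\cC_0$-module categories. In Section \ref{sec:extension}, we construct the extension and prove the main theorem. In Section \ref{sec:examples}, we find admissible objects using Temperley--Lieb categories, and we treat exact sequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Module categories}
Throughout, $\bk$ is an algebraically closed field of characteristic zero. We follow the conventions of \cite{EGNO} and suppress associativity and unit constraints. Module categories are left module categories, and are assumed nonzero and finite. Module functors are right exact. For algebras $B,B'$ in a finite tensor category $\cD$, we write $\cD_B$ for the category of right $B$-modules and ${}_B\cD_{B'}$ for the category of bimodules.

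A module category $\cM$ is \emph{exact} if $P\otimes L$ is projective for all projective $P\in\cD$ and all $L\in\cM$. Semisimple module categories are exact. Recall also that the projective objects of $\cD$ are the same as the injective ones, and that they form a tensor ideal.

\begin{theorem}[{\cite[\S3]{EO}, \cite[Ch.~7]{EGNO}}]\label{basics}
Let $\cD$ be a finite tensor category.
\begin{enumerate}[(a)]
\item An exact module category is a finite direct sum of indecomposable exact ones. If $\cM$ is indecomposable and exact and $0\ne L\in\cM$, then $\uHom(L,-)$ is an equivalence $\cM\to\cD_B$, where $B=\uEnd(L)$. It sends $L$ to $B$.
\item $\Fun_\cD(\cD_B,\cN)$ is the category of left $B$-modules in $\cN$. If $\cM$ and $\cN$ are exact, then taking adjoints identifies $\Fun_\cD(\cN,\cM)$ with the opposite of $\Fun_\cD(\cM,\cN)$.
\item If $\cD_B$ is indecomposable and exact, then ${}_B\cD_B$ is a finite tensor category, and $\cD_B$ is an invertible $(\cD,{}_B\cD_B)$-bimodule category. The indecomposable exact module categories over ${}_B\cD_B$ are the categories $\Fun_\cD(\cD_B,\cN)$, for $\cN$ indecomposable and exact over $\cD$.
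\end{enumerate}
\end{theorem}

The tensor categories ${}_B\cD_B$ in (c) are, up to equivalence, those which are \emph{Morita equivalent} to $\cD$. An algebra $A$ in a fusion category $\cF$ is \emph{semisimple} if $\cF_A$ is semisimple, and \emph{connected} if $\Hom(\one,A)=\bk$.

\begin{theorem}\label{semisimple}
Let $A,A'$ be algebras in a fusion category $\cF$.
\begin{enumerate}[(a)]
\item \cite{CSZ} If $A$ has no nonzero nilpotent two-sided ideal, then $A$ is semisimple.
\item \cite[Thm.~2.16]{ENO} If $A$ and $A'$ are semisimple, then ${}_A\cF_{A'}$ is semisimple.
\end{enumerate}
\end{theorem}

Part (a) is the fusion case of the theorem that an algebra without nilpotent ideals in a finite tensor category is exact. If $A$ is connected and semisimple, then $\cF_A$ is indecomposable and ${}_A\cF_A$ is a fusion category.

\begin{lemma}\label{proj-test}
Let $B,B'$ be algebras in a finite tensor category $\cD$. If ${}_B\cD_{B'}$ is semisimple, then $B\otimes B'$ is projective in $\cD$.
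\end{lemma}
\begin{proof}
Choose an epimorphism $P\to\one$ with $P$ projective. The epimorphism of bimodules $B\otimes P\otimes B'\to B\otimes B'$ splits, and its source is projective in $\cD$.
\end{proof}

\subsection{Weak Hopf algebras}\label{sub:wha}
Let $A$ be a weak Hopf algebra, of any dimension, and let $\Rep(A)$ be its category of finite-dimensional modules. The target subalgebra $A_t$ is finite-dimensional and separable \cite{BNS}, and there is an exact monoidal forgetful functor from $\Rep(A)$ to $A_t$-bimodules. Hence the finite-dimensional $A_t$-modules form a semisimple module category over $\Rep(A)$. This is one implication in \eqref{question}, and it is the only one needed for the main theorem. The converse is the following.

\begin{theorem}[{\cite{Szlachanyi,Ostrik}, \cite[\S7.23]{EGNO}}]\label{reconstruction}
Let $\cM$ be a semisimple module category of rank $n$ over a finite tensor category $\cD$. Regard the action as a tensor functor $\omega$ from $\cD$ to $\bk^n$-bimodules. Then the algebra $A$ of endomorphisms of the underlying functor to vector spaces is a finite-dimensional weak Hopf algebra, and $\omega$ lifts to a tensor equivalence $\cD\cong\Rep(A)$.
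\end{theorem}

The comultiplication, counit and antipode of $a\in A$ are obtained by evaluating $a$ on tensor products, on the unit object and on duals, respectively.

\subsection{Graded extensions}
The Brauer--Picard group $\BrPic(\cD)$ consists of the equivalence classes of invertible $\cD$-bimodule categories, multiplied by the relative tensor product $\boxtimes_\cD$ \cite{ENO10,DSS}. If $\cX$ is invertible, then $\cX\boxtimes_\cD-$ is an autoequivalence of the $2$-category of module categories. It therefore preserves functor categories and indecomposability. It also preserves exactness, since $\cM$ is exact if and only if every module functor into $\cM$ has a right adjoint in this $2$-category.

\begin{theorem}\label{brpic}
Let $\cD$ be a finite tensor category.
\begin{enumerate}[(a)]
\item \cite{DN13}, \cite[\S3]{DEN} The group $\BrPic(\cD)$ is isomorphic to $\Aut^{\mathrm{br}}(\cZ(\cD))$, and the latter is the group of $\bk$-points of an affine algebraic group.
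\item \cite{ENO10}, \cite[Thm.~8.5]{DN21} Let $G$ be a finite group and $\phi:G\to\BrPic(\cD)$ a homomorphism. Let $I$ be the finite abelian group of invertible objects of $\cZ(\cD)$. There is an obstruction $O_3(\phi)\in H^3(G,I)$, compatible with pullback along group homomorphisms. If it vanishes, there is a second obstruction in $H^4(G,\bk^\times)$. If that vanishes too, then there is a $G$-graded finite tensor category $\bigoplus_g\cD_g$ with $\cD_e=\cD$ and $[\cD_g]=\phi(g)$, whose tensor product induces equivalences $\cD_g\boxtimes_\cD\cD_h\to\cD_{gh}$.
\end{enumerate}
\end{theorem}

\section{Exterior algebras in braided fusion categories}\label{sec:exterior}

\subsection{Admissible objects}
\begin{definition}\label{admissible}
Let $\cF$ be a ribbon fusion category with braiding $c$ and twist $\theta$. An object $V\in\cF$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item $V\otimes V=R\oplus W$ for non-isomorphic simple objects $R$ and $W$, where $c_{V,V}$ acts by $-1$ on $R$ and by a scalar $q\neq-1$ on $W$;
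\item $(R\otimes V)+(V\otimes R)=V^{\otimes3}$ and $(W\otimes V)\cap(V\otimes W)=0$;
\item $\FPdim(V)<2$;
\item $\theta_R^2\neq1$;
\item there is a braided autoequivalence $\kappa$ of $\cF$ with $\kappa(V)\cong V^*$.
\end{enumerate}
\end{definition}

Examples are given in Section \ref{sec:examples}. Until then, fix an admissible object $V\in\cF$.

We will need to transport $V$ to other fusion categories. Let $\cG$ be a fusion category and $\alpha:\cF\to\cZ(\cG)$ a braided tensor functor. We denote the image in $\cG$ of $Z\in\cF$ again by $Z$, and its half-braiding by
$$c_{Z,X}:Z\otimes X\to X\otimes Z\qquad(X\in\cG).$$
This is natural for all morphisms of $\cG$ in the variable $X$. The basic case is $\cG=\cF$, with the half-braidings given by the braiding.

\begin{lemma}\label{rigid}
In any such category $\cG$, the object $V$ is simple and $\Hom_\cG(R,\one)=0$.
\end{lemma}
\begin{proof}
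Tensor functors between fusion categories preserve Frobenius--Perron dimensions, and simple objects have dimension at least $1$. So the first claim follows from (c).

Suppose that $f:R\to\one$ is nonzero in $\cG$. Choose $s:\one\to R$ with $fs=\id$, and let $s^*:R^*\to\one$ be the dual morphism. Then $(f\otimes s^*)\coev_R=fs=\id$. Naturality of the half-braidings, applied first to $f$ and then to $s^*$, gives
$$(f\otimes s^*)\,c_{R^*,R}\,c_{R,R^*}=(s^*\otimes f)\,c_{R,R^*}=f\otimes s^*.$$
On the other hand, $c_{R^*,R}\,c_{R,R^*}\coev_R=\theta_R^{-2}\coev_R$ in $\cF$, and hence in $\cG$. Thus $\theta_R^2=1$, contrary to (d).
\end{proof}

\subsection{The exterior algebra and its comodules}
The tensor algebra $T(V)$ is a graded bialgebra in the ind-completion of $\cF$, with $V$ primitive. The component $V\otimes V\to V\otimes V$ of its comultiplication in bidegree $(1,1)$ is $\id+c_{V,V}$. So $R$ is primitive, and
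$$\Lambda:=T(V)/(R)$$
is a connected graded bialgebra, hence a Hopf algebra. By Definition \ref{admissible}(b),
$$\Lambda=\one\oplus V\oplus W.$$
The component $W\to V\otimes V$ of its comultiplication is $1+q$ times the inclusion.

For $\cG$ as above, let $\cG^\Lambda$ be the category of right $\Lambda$-comodules in $\cG$. It is a finite tensor category, where the coaction on $X\otimes Y$ is formed using $c_{\Lambda,Y}$. It contains $\cG$ as the subcategory of trivial comodules. The forgetful functor $U:\cG^\Lambda\to\cG$ is a tensor functor with right adjoint $X\mapsto X\otimes\Lambda$, so the comodules $X\otimes\Lambda$ are injective.

For a morphism $d:X\to X\otimes V$, let $d^{(j)}:X\to X\otimes V^{\otimes j}$ be its $j$-fold iterate. For a comodule $X$, let $X^{\co}$ be the largest trivial subcomodule.

\begin{lemma}\label{comodules}
Taking the degree one component of the coaction identifies $\cG^\Lambda$ with the category of pairs $(X,d)$, where $d:X\to X\otimes V$ and $d^{(2)}$ factors through $X\otimes W$. Moreover:
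\begin{enumerate}[(a)]
\item $d_{X\otimes Y}=(\id\otimes c_{V,Y})(d_X\otimes\id)+\id\otimes d_Y$;
\item $X^{\co}=\ker d$, and $X^{\co}\ne0$ whenever $X\neq0$;
\item no nonzero trivial comodule is projective.
\end{enumerate}
\end{lemma}
\begin{proof}
Write a counital coaction as $\id+d+d_2$, with $d_2:X\to X\otimes W$. Coassociativity in bidegree $(1,1)$ says that $d^{(2)}=(1+q)d_2$. Given this, coassociativity in the bidegrees $(1,2)$, $(2,1)$ and $(2,2)$ says that $d^{(3)}$ and $d^{(4)}$ vanish. This is automatic, because $d^{(3)}$ factors through $X\otimes((W\otimes V)\cap(V\otimes W))=0$. The remaining bidegrees impose no condition. This proves the first assertion, and (a) is the degree one part of the coaction on $X\otimes Y$.

Since $d$ determines $d_2$, we have $X^{\co}=\ker d$. If $d$ is injective, then so is $d^{(3)}=0$, and $X=0$. This proves (b).

Let $X\neq0$ be trivial. Then $X=(X\otimes\Lambda)^{\co}$ is a proper subcomodule of $X\otimes\Lambda$. By (b), it has no complement. So $X$ is not injective, and therefore not projective.
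\end{proof}

From now on, we write
$$\cC_0:=\cF^\Lambda.$$
If $A$ is an algebra in $\cF$, then $A\otimes\Lambda$ is an algebra in $\cC_0$, with multiplication $(m_A\otimes m_\Lambda)(\id\otimes c_{\Lambda,A}\otimes\id)$ and coaction on the second factor. We write $U^*\cF_A$ for the category $\cF_A$ with $\cC_0$ acting through $U$.

\begin{lemma}\label{hopf-modules}
Let $A$ be a connected semisimple algebra in $\cF$. Then $X\mapsto X\otimes\Lambda$ is an equivalence of $\cC_0$-module categories $U^*\cF_A\to(\cC_0)_{A\otimes\Lambda}$.
\end{lemma}
\begin{proof}
The module category $U^*\cF_A$ is semisimple and indecomposable. For $Y\in\cC_0$ and $X\in\cF_A$, we have
$$\Hom_A(U(Y)\otimes A,X)=\Hom_\cF(U(Y),X)=\Hom_{\cC_0}(Y,X\otimes\Lambda),$$
so $\uHom(A,X)=X\otimes\Lambda$. The multiplication on $\uEnd(A)=A\otimes\Lambda$ is the unique colinear one for which $\id\otimes\varepsilon:A\otimes\Lambda\to A$ is multiplicative. The multiplication defined above has this property. Now apply Theorem \ref{basics}(a).
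\end{proof}

\subsection{Self-duality}
\begin{theorem}\label{self-dual}
There is a tensor equivalence ${}_\Lambda(\cC_0)_\Lambda\cong\cC_0$. Consequently, there is an invertible $\cC_0$-bimodule category which is semisimple.
\end{theorem}
\begin{proof}
Let ${}_\Lambda\cF$ be the tensor category of left $\Lambda$-modules in $\cF$. Take $A=\one$ in Lemma \ref{hopf-modules} and pass to left $\Lambda$-modules on both sides. This gives an equivalence
$${}_\Lambda\cF\to{}_\Lambda(\cC_0)_\Lambda,\qquad X\mapsto X\otimes\Lambda,$$
where $\Lambda$ acts diagonally on the left of $X\otimes\Lambda$. The canonical isomorphisms $(X\otimes\Lambda)\otimes_\Lambda(Y\otimes\Lambda)\cong(X\otimes Y)\otimes\Lambda$ make it a tensor equivalence. (This is the usual description of two-sided Hopf modules; see \cite{BD}.)

Put $V'=\kappa(V)$, $R'=\kappa(R)$, $W'=\kappa(W)$ and $\Lambda'=\kappa(\Lambda)$. Since $\kappa$ is braided, it induces a tensor equivalence $\cC_0\cong\cF^{\Lambda'}$. It remains to identify $\cF^{\Lambda'}$ with ${}_\Lambda\cF$.

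An object of ${}_\Lambda\cF$ is a pair $(X,x)$, where $x:V\otimes X\to X$ and $x(\id\otimes x)$ vanishes on $R\otimes X$. The tensor product is given by
\begin{equation}\label{leibniz}
x_{X\otimes Y}=x_X\otimes\id+(\id\otimes x_Y)(c_{V,X}\otimes\id).
\end{equation}
Fix a nondegenerate pairing $p:V\otimes V'\to\one$. Naturality of the braiding gives, for every $Y\in\cF$,
\begin{equation}\label{slide}
(\id_Y\otimes p)(c_{V,Y}\otimes\id)(\id\otimes c_{V',Y})=p\otimes\id_Y.
\end{equation}
To a morphism $d:X\to X\otimes V'$, we attach
$$x=(\id\otimes p)(c_{V,X}\otimes\id)(\id\otimes d):V\otimes X\to X.$$
By \eqref{slide}, we have $x=(p\otimes\id)(\id\otimes c_{V',X}^{-1}d)$. So $d\mapsto x$ is a bijection, and it is compatible with morphisms. Again by \eqref{slide}, it carries the two terms of Lemma \ref{comodules}(a) to the two terms of \eqref{leibniz}.

Finally, we compare the quadratic conditions. By naturality of the braiding,
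$$x(\id\otimes x)=(\id\otimes p_2)(c_{V\otimes V,X}\otimes\id)(\id\otimes d^{(2)}),\qquad
p_2=(p\otimes p)(\id\otimes c_{V,V'}\otimes\id).$$
Here $p_2$ is a nondegenerate pairing of $V\otimes V$ with $V'\otimes V'$. The morphism $c_{V^*,V^*}$ is dual to $c_{V,V}$, so comparing eigenvalues gives $R'\cong R^*$ and $W'\cong W^*$. As $R\not\cong W$, the annihilator of $R$ under $p_2$ is $W'$. Hence $x(\id\otimes x)$ vanishes on $R\otimes X$ if and only if $d^{(2)}$ factors through $X\otimes W'$. By Lemma \ref{comodules}, we obtain a tensor equivalence $\cF^{\Lambda'}\cong{}_\Lambda\cF$.

The last assertion follows from Theorem \ref{basics}(c), applied to $(\cC_0)_\Lambda\cong U^*\cF$.
\end{proof}

\section{Module categories over the comodule category}\label{sec:modules}

\subsection{Comodule algebras}
The following proposition is where conditions (c) and (d) of Definition \ref{admissible} are used.

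\begin{proposition}\label{two-algebras}
Let $\cG$ be a fusion category with a braided tensor functor $\cF\to\cZ(\cG)$. Let $B$ be an algebra in $\cG^\Lambda$ whose unit is an isomorphism $\one\to B^{\co}$. Then $B\cong\one$ or $B\cong\Lambda$ as algebras in $\cG^\Lambda$.
\end{proposition}
\begin{proof}
Let $\rho=\id+d+d_2$ be the coaction of $B$, and suppose that $B\neq\one$. Put
$$B_1=d^{-1}(\one\otimes V)=\ker d^{(2)}.$$
Then $B_1/\one=(B/\one)^{\co}$, which is nonzero by Lemma \ref{comodules}(b). The map $d$ induces a monomorphism $B_1/\one\to V$. By Lemma \ref{rigid}, it is an isomorphism. As $\cG$ is semisimple, there is a morphism $s:V\to B_1$ in $\cG$ such that
\begin{equation}\label{primitive}
\rho s=s\otimes1_\Lambda+1_B\otimes\id_V,
\end{equation}
where $1_\Lambda$ and $1_B$ denote the units.

Extend $s$ to an algebra homomorphism $\tilde s:T(V)\to B$ in the ind-completion of $\cG$, and let $\pr:T(V)\to\Lambda$ be the projection. Give $B\otimes\Lambda$ the multiplication defined using $c_{\Lambda,B}$. Then $\rho$ is an algebra homomorphism. So is $\tilde s\otimes\pr$, by naturality of the half-braiding. Therefore $\rho\tilde s$ and $(\tilde s\otimes\pr)\Delta$ are algebra homomorphisms $T(V)\to B\otimes\Lambda$. They agree on $V$ by \eqref{primitive}, so they are equal.

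Since $R$ is primitive and $\pr(R)=0$, it follows that $\tilde s$ maps $R$ into $B^{\co}=\one$. By Lemma \ref{rigid}, $\tilde s(R)=0$. Thus $\tilde s$ factors through a colinear algebra homomorphism $\Lambda\to B$.

This homomorphism is injective on $\Lambda^{\co}=\one$, so it is injective by Lemma \ref{comodules}(b). The comodule $\Lambda$ is injective, so $B=\Lambda\oplus Y$ for some comodule $Y$. Then $Y^{\co}=0$, and hence $Y=0$.
\end{proof}

\subsection{The two types of module categories}
\begin{theorem}\label{classification}
Let $\cM$ be an indecomposable exact $\cC_0$-module category and let $L\in\cM$ be simple. There is a connected semisimple algebra $A\in\cF$ such that exactly one of the following holds:
\begin{enumerate}[(a)]
\item $\uEnd(L)\cong A$ with the trivial coaction, and $\cM\cong(\cC_0)_A$ is not semisimple;
\item $\uEnd(L)\cong A\otimes\Lambda$, and $\cM\cong U^*\cF_A$ is semisimple.
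\end{enumerate}
\end{theorem}
\begin{proof}
Put $B=\uEnd(L)$. By Theorem \ref{basics}(a), $B$ is a simple object of $(\cC_0)_B$. The subobject $A=B^{\co}$ is a subalgebra, and
$$\Hom_\cF(\one,A)=\Hom_{\cC_0}(\one,B)=\End(L)=\bk.$$
Let $J\subseteq A$ be a nonzero two-sided ideal. The image $JB$ of $J\otimes B\to B$ is a nonzero right $B$-submodule in $\cC_0$, so $JB=B$. Then $J^nB=B$ for all $n$, and $J$ is not nilpotent. By Theorem \ref{semisimple}, $A$ is semisimple, and $\cG={}_A\cF_A$ is a fusion category.

For $Z\in\cF$, let $\alpha(Z)=A\otimes Z$, with the right action of $A$ defined using $c_{Z,A}$. The braidings $c_{Z,X}$, for $X\in\cG$, induce half-braidings on $\alpha(Z)$. This gives the standard braided tensor functor $\alpha:\cF\to\cZ(\cG)$; see \cite{Schauenburg,Ostrik}.

An $A$-bimodule in $\cC_0$ is an object $X\in\cG$ with a coaction which is a bimodule map
$$X\to X\otimes\Lambda=X\otimes_A\alpha(\Lambda).$$
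The coaction on $X\otimes_AY$ is formed using $c_{\Lambda,Y}$, which induces the half-braiding of $\alpha(\Lambda)$. Hence ${}_A(\cC_0)_A=\cG^\Lambda$ as tensor categories.

Under this identification, $B$ is an algebra in $\cG^\Lambda$, and $B^{\co}=A$ is the unit object of $\cG$. By Proposition \ref{two-algebras}, $B$ is isomorphic to $A$ or to $\alpha(\Lambda)$. As an algebra in $\cC_0$, the latter is $A\otimes\Lambda$.

In the first case, $A$ is not projective in $\cC_0$, by Lemma \ref{comodules}(c). So $\cM\cong{}_{\one}(\cC_0)_A$ is not semisimple, by Lemma \ref{proj-test}. In the second case, Lemma \ref{hopf-modules} applies.
\end{proof}

For an indecomposable exact $\cC_0$-module category $\cM$, put
$$\sgn(\cM)=\begin{cases}+1&\text{if $\cM$ is not semisimple,}\\-1&\text{if $\cM$ is semisimple.}\end{cases}$$

\begin{proposition}\label{transversal}
Let $\cM$ and $\cN$ be indecomposable exact $\cC_0$-module categories. Then $\Fun_{\cC_0}(\cM,\cN)$ is semisimple if and only if $\sgn(\cM)\neq\sgn(\cN)$.
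\end{proposition}
\begin{proof}
Suppose that both signs are $+1$. Then the functor category is ${}_A(\cC_0)_{A'}$ for nonzero algebras $A,A'\in\cF$. The trivial comodule $A\otimes A'$ is not projective, so this category is not semisimple by Lemma \ref{proj-test}.

Now suppose that $\sgn(\cN)=-1$, so that $\cN\cong U^*\cF_{A'}$. Write $\cM\cong(\cC_0)_B$ with $B$ as in Theorem \ref{classification}. By Theorem \ref{basics}(b),
$$\Fun_{\cC_0}(\cM,\cN)\cong{}_{U(B)}\cF_{A'}.$$
If $B=A$, this is semisimple by Theorem \ref{semisimple}(b). If $B=A\otimes\Lambda$, then $A\otimes(V\oplus W)$ is a nonzero nilpotent ideal of $U(B)$. It annihilates every simple bimodule, but not $U(B)\otimes A'$. So the category is not semisimple.

The remaining case follows by exchanging $\cM$ and $\cN$, using Theorem \ref{basics}(b).
\end{proof}

\section{Tensor categories without semisimple module categories}\label{sec:extension}

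\subsection{A graded extension which exchanges the types}
An invertible $\cC_0$-bimodule category $\cX\cong\cX\boxtimes_{\cC_0}\cC_0$ is indecomposable and exact as a left module category, so it has a sign.

\begin{lemma}\label{sign}
Let $\cX$ be an invertible $\cC_0$-bimodule category and $\cM$ an indecomposable exact module category. Then
$$\sgn(\cX\boxtimes_{\cC_0}\cM)=\sgn(\cX)\sgn(\cM).$$
In particular, $\sgn:\BrPic(\cC_0)\to\{\pm1\}$ is a surjective homomorphism.
\end{lemma}
\begin{proof}
We have $\Fun_{\cC_0}(\cX,\cX\boxtimes_{\cC_0}\cM)\cong\Fun_{\cC_0}(\cC_0,\cM)\cong\cM$. By Proposition \ref{transversal}, the signs of $\cX$ and $\cX\boxtimes_{\cC_0}\cM$ differ exactly when $\cM$ is semisimple. This proves the formula. Surjectivity is Theorem \ref{self-dual}.
\end{proof}

\begin{proposition}\label{extension}
For some even integer $N>0$, there is a graded finite tensor category
$$\cC=\bigoplus_{i\in\bZ/N}\cC_i$$
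with neutral component $\cC_0=\cF^\Lambda$, such that $\cC_1$ is nonzero and semisimple.
\end{proposition}
\begin{proof}
We first find an element of $\BrPic(\cC_0)$ of finite order and sign $-1$. Choose any $w$ of sign $-1$. Using Theorem \ref{brpic}(a), let $\Gamma$ be the Zariski closure of the subgroup generated by $w$. It is a commutative affine algebraic group. Its identity component $\Gamma^\circ$ is the product of a torus and a vector group, so it is divisible. In particular, $\sgn$ is trivial on $\Gamma^\circ$. Let $n=[\Gamma:\Gamma^\circ]$, and choose $a\in\Gamma^\circ$ with $a^n=w^n$. Then $w'=wa^{-1}$ has sign $-1$ and satisfies $(w')^n=1$. It follows that $n$ is even.

Let $\phi:\bZ/n\to\BrPic(\cC_0)$ send $1$ to $w'$. Let $I$ be as in Theorem \ref{brpic}(b), and put $m=|I|$ and $N=mn$. Write $u_r\in H^2(\bZ/r,\bZ)$ for the standard generator. Periodicity for cyclic groups gives $O_3(\phi)=\xi\cup u_n$ for some $\xi\in H^1(\bZ/n,I)$. The pullback of $u_n$ along $\bZ/N\to\bZ/n$ is $mu_N$, and $m$ annihilates $I$. So the pullback of $O_3(\phi)$ to $\bZ/N$ is zero.

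The second obstruction lies in $H^4(\bZ/N,\bk^\times)=\bk^\times/(\bk^\times)^N$, which is trivial. By Theorem \ref{brpic}(b), the extension exists, with $[\cC_1]=w'$.
\end{proof}

Fix such a category $\cC$.

\begin{lemma}\label{both-types}
Let $\cM$ be an exact $\cC$-module category. Then $\cM$ is exact over $\cC_0$, and it has indecomposable $\cC_0$-module summands of both signs.
\end{lemma}
\begin{proof}
Projective objects of $\cC_0$ are projective in $\cC$, so $\cM$ is exact over $\cC_0$. The action defines $\cC_0$-module functors
$$a_i:\cC_i\boxtimes_{\cC_0}\cM\to\cM,$$
and $a_0$ is an equivalence. Under the equivalence $\cC_i\boxtimes_{\cC_0}\cC_j\cong\cC_{i+j}$, the composite $a_i\circ(\id\boxtimes a_j)$ is identified with $a_{i+j}$. Taking $(i,j)=(1,-1)$, we see that $a_1$ has a right inverse. Taking $(i,j)=(-1,1)$, we see that $\id\boxtimes a_1$ has a left inverse, and hence so does $a_1$, since $\cC_{-1}$ is invertible.

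Thus $\cC_1\boxtimes_{\cC_0}\cM\cong\cM$. If $\cM'$ is an indecomposable summand of $\cM$, then so is $\cC_1\boxtimes_{\cC_0}\cM'$. By Lemma \ref{sign}, the two have opposite signs.
\end{proof}

\subsection{The main theorem}
Lemma \ref{both-types} already shows that $\cC$ has no semisimple module category. The classification in Section \ref{sec:modules} extends this to the whole Morita class.

\begin{theorem}\label{main}
Let $V$ be an admissible object in a ribbon fusion category, and let $\cC$ be as in Proposition \ref{extension}.
\begin{enumerate}[(a)]
\item For any indecomposable exact $\cC$-module categories $\cM$ and $\cN$, the category $\Fun_\cC(\cM,\cN)$ is not semisimple.
\item If $\cD$ is Morita equivalent to $\cC$, then $\cD$ has no semisimple module category. In particular, $\cD$ is not tensor equivalent to $\Rep(A)$ for any weak Hopf algebra $A$.
\end{enumerate}
\end{theorem}
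\begin{proof}
(a): By Lemma \ref{both-types}, we may choose a simple object $L\in\cM$ in a $\cC_0$-summand of sign $+1$. Let $B=\bigoplus_iB_i$ be the internal endomorphism algebra of $L$ in $\cC$. For $X\in\cC_0$, we have
$$\Hom(X,B_0)=\Hom(X,B)=\Hom(X\otimes L,L).$$
So $B_0$ is the internal endomorphism algebra of $L$ in $\cC_0$. By Theorem \ref{classification}, it is a nonzero trivial comodule. Choose $L'\in\cN$ and define $B'$ in the same way.

By Theorem \ref{basics}, $\Fun_\cC(\cM,\cN)\cong{}_B\cC_{B'}$. If this category were semisimple, then $B\otimes B'$ would be projective in $\cC$, by Lemma \ref{proj-test}. Its direct summand $B_0\otimes B_0'$ would then be projective in $\cC_0$. This contradicts Lemma \ref{comodules}(c).

(b): A semisimple $\cD$-module category has an indecomposable summand which is semisimple, hence exact. By Theorem \ref{basics}(c), this summand is of the form $\Fun_\cC(\cM,\cN)$, which contradicts (a). The last assertion follows from Subsection \ref{sub:wha}.
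\end{proof}

\begin{corollary}
Let $\cC$ be as in Theorem \ref{main}.
\begin{enumerate}[(a)]
\item There is no tensor functor from $\cC$ to a multifusion category, or to the representation category of a connected weak Hopf algebra.
\item The center $\cZ(\cC)$ is not braided equivalent to $\cZ(\Rep(A))$ for any finite-dimensional connected weak Hopf algebra $A$.
\item The neutral component $\cC_0$ is the representation category of a finite-dimensional weak Hopf algebra. Thus the class of such categories is not closed under graded extensions by finite cyclic groups.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), a semisimple module category over the target would restrict to one over $\cC$. Part (b) holds because finite tensor categories with braided equivalent centers are Morita equivalent \cite[Thm.~8.12.3]{EGNO}. For (c), apply Theorem \ref{reconstruction} to $U^*\cF$.
\end{proof}

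\section{Examples}\label{sec:examples}

\subsection{Temperley--Lieb categories}
Fix an integer $\ell\geq4$ and a primitive $4\ell$-th root of unity $t\in\bk$. Let $\cT_\ell$ be the semisimple Temperley--Lieb category with Kauffman parameter $t$ \cite[Ch.~XII]{Turaev}. It is a ribbon fusion category with the fusion rules of $\mathfrak{sl}_2$ at level $\ell-2$. Its self-dual generating object $\sigma$ satisfies $\sigma\otimes\sigma=\one\oplus\sigma_2$, where $\sigma_2\not\cong\one$ is simple, and
$$\FPdim(\sigma)=2\cos(\pi/\ell),\qquad\FPdim(\cT_\ell)=\frac{\ell}{2\sin^2(\pi/\ell)}.$$
Let $e\in\End(\sigma\otimes\sigma)$ be the projection onto $\one$, and put $\delta=-t^2-t^{-2}$. The braiding and twist are given by
$$c_{\sigma,\sigma}=t\id+t^{-1}\delta e,\qquad\theta_\sigma=-t^3.$$
So $c_{\sigma,\sigma}$ acts by $t$ on $\sigma_2$ and by $-t^{-3}$ on $\one$. The projections $e_1=e\otimes\id$ and $e_2=\id\otimes e$ on $\sigma^{\otimes3}$ satisfy
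\begin{equation}\label{TL}
e_1e_2e_1=\delta^{-2}e_1.
\end{equation}

Put $\lambda=-t^{-1}$. Let $\cP_\ell$ be the category of $\bZ/4\ell$-graded vector spaces with trivial associator and simple objects $\chi^a$. We give it the braiding $c_{\chi^a,\chi^b}=\lambda^{ab}$ and the twist $\theta_{\chi^a}=\lambda^{a^2}$.

\begin{proposition}\label{TL-admissible}
The object $V=\sigma\boxtimes\chi$ of $\cF=\cT_\ell\boxtimes\cP_\ell$ is admissible.
\end{proposition}
\begin{proof}
We check the conditions of Definition \ref{admissible}.

(a): Take $R=\sigma_2\boxtimes\chi^2$ and $W=\one\boxtimes\chi^2$. The braiding acts on $R$ by $\lambda t=-1$, and on $W$ by $q=-\lambda t^{-3}=t^{-4}$. This has order $\ell$, so $q\neq-1$.

(b): Regard $e_1,e_2$ as endomorphisms of $V^{\otimes3}$. Their images are the simple objects $W\otimes V$ and $V\otimes W$. Their kernels are the maximal subobjects $R\otimes V$ and $V\otimes R$. So it suffices to show that the images differ and that the kernels differ. Equal images would give $e_2e_1=e_1$, and equal kernels would give $e_1e_2=e_1$. In either case, \eqref{TL} forces $\delta^2=1$. This means $t^4+1+t^{-4}=0$, which is false because $t^4$ has order $\ell\neq3$.

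(c): We have $\FPdim(V)=2\cos(\pi/\ell)<2$.

(d): We have $\theta_V=-t^3\lambda=t^2$. Since $c_{V,V}^2$ is the identity on $R$, we get $\theta_R=\theta_V^2=t^4$. This has order $\ell$, so $\theta_R^2\neq1$.

(e): Let $\kappa$ be the identity on $\cT_\ell$ and the inversion $\chi^a\mapsto\chi^{-a}$ on $\cP_\ell$.
\end{proof}

\begin{theorem}\label{examples}
For each $\ell\geq4$, there are an even integer $N$ and a finite tensor category over $\bk$ of Frobenius--Perron dimension
$$\frac{4N\ell^2}{1-\cos(\pi/\ell)}$$
which is not Morita equivalent to the representation category of any weak Hopf algebra. These categories represent infinitely many Morita classes.
\end{theorem}
\begin{proof}
Apply Theorem \ref{main} to the object of Proposition \ref{TL-admissible}. The simple objects of $\cC_0$ are the simple objects $X$ of $\cF$, with injective hulls $X\otimes\Lambda$. Hence
$$\FPdim(\cC_0)=\FPdim(\cF)\FPdim(\Lambda)=4\ell\cdot\frac{\ell}{2\sin^2(\pi/\ell)}\cdot\bigl(2+2\cos(\pi/\ell)\bigr)=\frac{4\ell^2}{1-\cos(\pi/\ell)},$$
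and $\FPdim(\cC)=N\FPdim(\cC_0)$. These numbers are unbounded, and the Frobenius--Perron dimension is a Morita invariant \cite[\S7.16]{EGNO}.
\end{proof}

For $\ell=4$, the category $\cT_\ell$ is an Ising category, and $\FPdim(\cC_0)=64(2+\sqrt2)$.

\subsection{Exact sequences}
A sequence of finite tensor categories
\begin{equation}\label{sequence}
\cE'\longrightarrow\cD\overset{F}{\longrightarrow}\cE
\end{equation}
is \emph{exact} if $F$ is normal and dominant and the first functor is an equivalence onto $\Ker F$ \cite{BN}. We use two results of Kolt about an inclusion $k:A\to B$ of finite-dimensional connected weak Hopf algebras.
\begin{itemize}
\item The restriction functor $k^*$ is normal if and only if $k$ is Inv-normal \cite[Thm.~4.6]{Kolt}.
\item If $k$ is Inv-normal and pure, and $H$ is its cokernel Hopf algebra, then \eqref{rep-exact} is exact \cite[Thm.~4.14]{Kolt}.
\end{itemize}

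\begin{theorem}\label{sequences}
An exact sequence \eqref{sequence} of finite tensor categories is equivalent to the sequence \eqref{rep-exact} of a pure Inv-normal inclusion of connected weak Hopf algebras if and only if $\cE$ has a semisimple module category. This is always the case if $\cE$ is a fusion category. It is not always the case for finite tensor categories.
\end{theorem}
\begin{proof}
The condition is necessary by Subsection \ref{sub:wha}. Conversely, let $\cM$ be a semisimple $\cE$-module category, with tensor functor $\omega$ as in Theorem \ref{reconstruction}. Let $A$ and $B$ be the weak Hopf algebras reconstructed from $\omega$ and $\omega F$. They are connected, since the unit objects of $\cE$ and $\cD$ are simple.

Define $k:A\to B$ by $k(a)_Y=a_{F(Y)}$. The functor $F$ preserves tensor products, the unit and duals, so $k$ is a homomorphism of weak Hopf algebras. By construction, $k^*$ is identified with $F$. Every object of $\cE$ embeds in some $F(Y)$, so $k$ is injective. Since $F$ is normal, $k$ is Inv-normal. Projective objects of $\Rep(A)$ are injective, so $A$ is a self-injective algebra. Hence $k$ splits as a map of right $A$-modules, and is pure.

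Therefore \eqref{rep-exact} is exact. Its first term is identified with $\Ker k^*=\Ker F\cong\cE'$, so it is equivalent to \eqref{sequence}.

If $\cE$ is a fusion category, take $\cM=\cE$. For the last assertion, let $\cC$ be a category from Theorem \ref{examples} and let $K$ be any finite-dimensional Hopf algebra. The exact sequence $\Rep(K)\to\Rep(K)\boxtimes\cC\to\cC$ does not satisfy the condition.
\end{proof}

\begin{remark}
A homomorphism of weak Hopf algebras restricts to an isomorphism of target subalgebras \cite[\S1]{Kolt}. This is why both algebras in the proof are built from one module category. For an exact sequence of fusion categories, the middle algebra is reconstructed from the action of $\cD$ on $\cE$, and not from the action of $\cD$ on itself.
\end{remark}

\end{document}
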